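# Fences between two fixed points: a short proof of the cop number bounds for string graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gavenčiak, Gordinowicz, Jelínek, Klavík and Kratochvíl on the cop numbers of interval filament graphs, outer-string graphs, and string graphs in the plane and on surfaces. A single argument covers the plane and all closed surfaces: 4γ + 12 cops suffice in Euler genus γ. In particular, 12 cops suffice on string graphs, where the best previous bound was 13.

## 1. Introduction

In the game of cops and robber on a finite connected graph G, the cops choose vertices, and then the robber chooses one. The two sides move alternately, cops first. In a move, each cop (or the robber) stays put or goes to a neighbour. The *cop number* is the least number of cops that can force some cop onto the robber's vertex. For a class 𝒞, let c(𝒞) be the supremum of the cop numbers of its connected members.

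We use the definitions of [7]. A *string* is a continuous image of [0,1]. We identify the vertices of an intersection graph with their strings.

- STRING(Σ) is the class of intersection graphs of strings in a closed connected surface Σ. The plane and the sphere give the same class, STRING. The *Euler genus* γ of Σ is 2g if Σ is orientable of genus g, and is the number of crosscaps otherwise.
- OUTER is the class of intersection graphs of strings in the closed upper half-plane that meet the x-axis exactly in one endpoint, the *foot*.
- FILAMENT is the class of intersection graphs of *filaments*. A filament v is the graph of a continuous function f_v on a compact interval I_v that is zero at the ends and positive inside.

### Previous results

The main theorem of Gavenčiak et al. is the following.

**Theorem A** ([7, Theorem 1.1]).

- (i) c(FILAMENT) = 2.
- (ii) 3 ≤ c(OUTER) ≤ 4.
- (iii) 3 ≤ c(STRING) ≤ 15.
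- (iv) ½ g^{1/3} ≤ c(STRING(Σ)) ≤ 10g + 15 if Σ is orientable of genus g.
- (v) ½ γ^{1/3} ≤ c(STRING(Σ)) ≤ 10γ + 15 if Σ has Euler genus γ.

(Their separate result on classes with unbounded cop number is not treated here.)

Das and Gahlawat [5] lowered 15 to 13. Their proof keeps the guarding lemma and two topological lemmas of [7], and adds an analysis of convex paths. Durocher, Kryven and Löffler [6] raised the lower bound in (iii) to 4. A lower bound g^{1/2−o(1)} in (iv) follows from Mohar's bound for embedded graphs; see [2]. I know of no earlier improvement of the upper bounds in (iv) and (v) by more than an additive constant.

### What is new

**Theorem B.** Let Σ have Euler genus γ.

1. c(STRING(Σ)) ≤ 4γ + 12.
2. c(STRING(Σ)) ≥ k whenever K_k embeds in Σ. In particular, c(STRING(Σ)) ≥ max(4, ⌊√γ⌋).
3. c(FILAMENT) = 2 and 3 ≤ c(OUTER) ≤ 4.

This implies all of Theorem A. The upper bounds in (iii), (iv) and (v) become 12, 8g + 12 and 4γ + 12. For the lower bounds, note that ⌊√γ⌋ ≥ ½ γ^{1/3}, and that γ ≥ g in (iv).

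The main contribution is the proof of part 1 in Section 2, which replaces the upper-bound arguments in Sections 4–6 of [7]. It rests on two ideas.

- **All guarded curves join the same two points and are otherwise disjoint.** This is possible because the curves may leave the strings. On the sphere, the robber is then always between two of them. The cut-vertex case and the analysis of overlapping curves disappear. On other surfaces, one use of Euler's inequality replaces the fundamental group, shortest non-contractible walks and the induction on genus.
- **Distance is measured between points rather than between strings.** This gives a curve that four cops can guard, where [7] uses five.

Several ideas are borrowed. Following the robber's shadow along a geodesic and recycling three teams are due to Aigner and Fromme [1]. Moving a block of cops along a path is from [7], and [5] uses a block of four on convex paths. Cutting a surface along guarded curves goes back to Quilliot [11]; see also [3].

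For the lower bounds, Section 3 combines a graph of Clow and Zaguia [4] with a representation used by Pach and Tóth [10] and by Janson and Uzzell [8]. This one construction replaces both the pictured example and the projective planes in [7]. Section 4 is a condensed version of the two sweeping strategies of [7], and I claim no new idea there.

No result about the game is assumed. We use only basic surface topology (see [9]): triangulation and classification of surfaces, the Jordan curve theorem, and the following two facts.

- **(E)** A connected multigraph embedded in Σ, not necessarily cellularly, with v vertices, e edges and f faces satisfies v − e + f ≥ 2 − γ.
- **(S)** A simple polygonal arc through a face with both ends on the boundary either leaves the face connected or splits it into two faces, one on each side of the arc. If only one end is on the boundary, the face stays connected.

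## 2. The upper bound 4γ + 12

### 2.1 Fences

Triangulate Σ so finely that, whenever two strings are disjoint, every closed triangle meeting one is disjoint from every closed triangle meeting the other. Replace each string by the union of the edges of all triangles that meet it. The intersection graph G is unchanged. Each string is now a connected subgraph of a finite embedded graph H, the union of all the strings. All arcs below are polygonal.

Choose a small closed disc in the interior of a triangle, and two points p, q on its boundary. A *fence* is a simple arc from p to q. The cops will build a growing family of internally disjoint fences, starting with the two *initial fences* that bound the disc. The initial fences do not meet H.

The fences form an embedded multigraph K with vertices p and q. Its *faces* are the components of Σ ∖ K. A *corner* is a sector between two consecutive fences at p or at q. Every face has a corner at p and a corner at q. A fence *borders* a face if that face lies on at least one of its two sides.

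Let F be a fence whose interior lies in an open set U. A team of cops *guards F in U* if the following holds:

> Whenever the robber moves from a string r ⊂ U to a string s, and some component of s ∩ U meets both r and F, the team captures him on its next move.

Staying put counts as a move with s = r. The robber is *confined to U* if his string lies in U and he is captured immediately after any move to a string not contained in U.

### 2.2 Four cops guard a fence

**Lemma 1.** Suppose that the robber is confined to a face U. Prescribe a corner of U at p and a corner of U at q. Then there is a fence F with interior in U that uses these corners and contains a vertex of H, such that four further cops can guard F in U after finitely many moves.

*Proof.* Let T be the component of H ∩ U that contains the robber's string. A *piece* is a component of s ∩ U that lies in T, where s is any string. There are finitely many pieces. They are path-connected and closed in U, and they cover T. Every string that the robber visits while staying in U is itself a piece.

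*The ends of the fence.* Draw a simple arc Q₁ from p through the prescribed corner and through U, meeting T only at its last point a. We can make a a vertex of H. Indeed, if the arc is about to hit the interior of an edge, it turns and runs alongside that edge to an end vertex. It can do so within U in at least one direction, because T is connected and contains a vertex of H.

By (S), the set U ∖ Q₁ is connected. So we can draw a simple arc Q₂ from q through the other prescribed corner and through U ∖ Q₁, meeting T only at its last point b ≠ a.

*The middle of the fence.* Let T₀ = {a}, and let T_i be the union of the pieces that meet T_{i−1}. These sets increase and are closed in U. They exhaust T, since T is connected. The *level* d(x) of a point x ∈ T is the least i with x ∈ T_i. By definition,

$$|d(x)-d(y)|\le 1\quad\text{if } x \text{ and } y \text{ lie on a common piece.}\tag{1}$$

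Put m = d(b) and x_m = b. Given a point x_i of level i ≥ 1, choose a piece that contains x_i and meets T_{i−1}, and let s_i be the string it comes from. Follow a simple arc in this piece from x_i until it *first* meets T_{i−1}, at a point x_{i−1}. All earlier points of this arc have level i, and x_{i−1} has level i − 1 by (1).

We end at x₀ = a. The arcs form a simple arc P from b to a, since their half-open parts have different levels. Put s_i = s₁ for i < 1 and s_i = s_m for i > m. Then s_i meets s_{i+1} for every integer i, and

$$\text{every point } x\in P \text{ lies on the string } s_{d(x)}.\tag{2}$$

Let F = Q₁ ∪ P ∪ Q₂. This is a fence, and F ∩ T = P.

*The cops.* Let ℓ(r) be the least level on the robber's current string r. By (1), it changes by at most 1 in each move. The four cops always stand on

$$s_{j-1},\ s_j,\ s_{j+1},\ s_{j+2}$$

for some j, after first walking to the position j = 0. On each later turn they replace j by min(j + 1, ℓ(r)). This keeps j ≤ ℓ(r) after their move, so it changes j by at most 1 and is legal. Since ℓ is bounded, from some time on j = ℓ(r) after each of their moves.

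Now let the robber move from r to s, and let a component of s ∩ U contain points y ∈ r and x ∈ F. This component is a piece, so x ∈ P. By (1), d(y) ∈ {j, j + 1}, and hence j − 1 ≤ d(x) ≤ j + 2. By (2), x lies on a cop's string. That cop is on s or adjacent to s, and captures the robber. ∎

### 2.3 The strategy

The cops play in teams of four and in phases. At the start of each phase the robber's string lies in a face U of K, and the following invariant holds:

> Every non-initial fence F that borders U is guarded by its own team in the face U_F in which F was drawn.

At the start of the game this holds with all teams free. Faces only shrink during the game, so U ⊂ U_F.

The invariant confines the robber to U. Indeed, suppose that he moves from r ⊂ U to a string s not contained in U. Follow a path in s from a point of r to its first point x outside U. Since x ∈ H, it is an interior point of a non-initial fence F that borders U. The path, including x, lies in U_F. So the team of F captures him.

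In a phase, the cops choose corners of U at p and q, and add to K the fence F given by Lemma 1. A free team starts to guard it. Once that team is in place, the robber's next move either leads to capture or ends on a string contained in U ∖ F. That string lies in a face U′ ⊂ U of the new graph K. Every fence that borders U′ either is F or borders U. The cops release the teams whose fences do not border U′, and the invariant holds for U′.

Since F contains a vertex of H, the face U′ contains fewer vertices of H than U does. So the robber is captured after finitely many phases, provided that a team is free at the start of each phase.

On the sphere, every face of K is bordered by exactly two fences, by the Jordan curve theorem. So three teams suffice, and **c(STRING) ≤ 12**.

### 2.4 Other surfaces

The next lemma shows that γ + 3 teams suffice on Σ. This proves Theorem B(1).

**Lemma 2.** The corners can be chosen so that, at the start of every phase, at most γ + 2 fences border U.

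*Proof.* Call a fence *splitting* if it is initial, or if it split a face when it was drawn. A splitting fence has different faces on its two sides at all later times.

Let K have e fences and f faces. Initially e − f = 0. By (S), a new splitting fence leaves e − f unchanged, and a non-splitting fence increases it by 1. By (E) with v = 2, we always have e − f ≤ γ. Hence at most γ non-splitting fences are ever drawn.

It remains to ensure that at most two splitting fences border U. This is true initially. If at most one borders U, any corners will do. Suppose that exactly two do, say A and B. Each of them has U on exactly one side.

Consider the boundary circles, lying in U, of a thin regular neighbourhood of K. Each circle alternately runs alongside a fence and passes through a corner, and its corners are alternately at p and at q. Let W be the circle that runs alongside A. Once the new fence F is chosen, we may take the neighbourhood so thin that F crosses these circles just twice, once in each chosen corner.

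*Case 1: the circle alongside B is not W.* Choose the corner at p on W, and the corner at q on the circle alongside B. Then W is a closed curve in U that crosses F exactly once, so it joins the two sides of F. Thus F is not splitting.

*Case 2: W also runs alongside B.* Choose the corners at the two ends of the stretch of W alongside A. The two crossings with F cut W into an arc alongside A and an arc that contains the stretch alongside B. If F is splitting, these arcs lie in different faces, so at most one of A and B borders U′.

In both cases at most two splitting fences border U′. ∎

## 3. The lower bounds

The following lemma is due to Clow and Zaguia [4]. We do not need their bound on the number of vertices, so a brief proof suffices.

**Lemma 3.** For every k ≥ 1 there is a connected graph G_k with cop number at least k whose vertex set can be partitioned into k cliques.

*Proof.* Take disjoint cliques V₁, …, V_k of size m. Join each pair of vertices in different cliques independently with probability ½.

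Fix an index j, a set C of fewer than k vertices outside V_j, and a vertex r ∉ C. Call w ∈ V_j an *escape* if w is equal or adjacent to r and has no neighbour in C. The vertices of V_j are escapes independently, each with probability at least 2^{−k}. For fixed k there are O(m^k) triples (j, C, r), and m^k(1 − 2^{−k})^m → 0. So for large m there is a graph G_k in which every triple has an escape.

Taking C = ∅ shows that G_k is connected. Against fewer than k cops, some clique V_j is always free of cops. The robber moves to an escape in V_j, where C is the set of cop positions and r is his own. He chooses his starting vertex in the same way, with any unoccupied vertex as r. He is never captured. ∎

Suppose that K_k is embedded in Σ with vertices z₁, …, z_k. For each edge uv of G_k with u ∈ V_i, v ∈ V_j and i ≠ j, draw a separate parallel copy of the edge z_i z_j. Divide this copy at its midpoint, and give the closed half at z_i to u and the closed half at z_j to v.

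Represent u ∈ V_i by z_i together with all its halves. This is a star, hence a continuous image of [0,1]. Two such stars meet exactly when their vertices are adjacent in G_k. Therefore c(STRING(Σ)) ≥ k.

The graph K₄ embeds in every surface. If 1 ≤ k² ≤ γ, then K_k embeds in Σ as follows. Put its vertices on a sphere and give each edge its own handle. The resulting surface has Euler genus k(k − 1) < γ, and adding handles or crosscaps in a face turns it into Σ. This proves Theorem B(2).

For OUTER, take k = 3 and the triangle with vertices z₁ = (0,2), z₂ = (1,1), z₃ = (2,2). Add the vertical segment from z_i to the axis to every string of V_i. This represents G₃ by outer-strings, so c(OUTER) ≥ 3.

For FILAMENT, the semicircles over [1,4], [3,6], [5,8] and [2,7] represent the 4-cycle, on which one cop loses. So c(FILAMENT) ≥ 2.

## 4. Upper bounds for filaments and outer-strings

Both classes use the same scheme. We first define a *cage*, its *base*, and the strings *inside* it.

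- For filaments, a cage is one filament v, with base I_v. A filament r is inside it if I_r lies in the interior of I_v and f_r < f_v on I_r. By the intermediate value theorem, two disjoint filaments either have disjoint intervals, or one is inside the other.
- For outer-strings, a cage is a pair of intersecting strings, and its base is the interval between their feet. A string is inside it if it misses both strings and has its foot in the base.

In both cases, a string that misses the cage and meets a string inside it is itself inside it. For filaments this follows from the dichotomy just stated, and for outer-strings from the Jordan curve theorem. So a robber inside a cage occupied by cops cannot safely leave it.

We use two squads, of one cop each for filaments and two cops each for outer-strings. One squad occupies a cage with the robber inside. Let D be the robber's component of the graph induced by the strings inside that cage. At the start there is no cage, and D = G.

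We show that the other squad can capture the robber, or occupy a cage made of strings of D with the robber inside. The squads then exchange roles. The base strictly shrinks each time, and there are finitely many cages, so the robber is eventually captured. We examine the position only when it is the cops' turn.

**Filaments.** The intervals of the filaments of D have as their union an interval I. Extend each f_v by zero, and let

$$M_v=\{t\in I_v : f_v(t)=\max_{w\in D}f_w(t)\}\qquad(v\in D).$$

These finitely many closed sets cover the connected set I. So some chain of them, with consecutive sets meeting, joins the left end of I to the right end. This gives a walk x₁, …, x_n in D, no term of which is inside a filament of D.

The free cop goes to x₁. We maintain that, when the cop is on x_i, the robber's interval I_r is not entirely to the left of I_{x_i}. This holds for i = 1.

If r meets x_i or is inside x_i, we are done. Otherwise I_r is entirely to the right of I_{x_i}. Then i < n, and the cop steps to x_{i+1}. The robber's next interval meets I_r, and I_{x_{i+1}} meets I_{x_i}, so the condition persists. The walk is finite, so this ends in a capture or a new cage.

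**Outer-strings.** We may assume that the strings are polygonal. To arrange this, replace each string by a sufficiently fine inscribed polygonal curve through its foot and through one chosen common point with each neighbour.

Let O be the unbounded component of the half-plane minus the strings of D. Trace the boundary of O from the far left. It follows the axis to the leftmost foot of D. Since the union of D is connected, it then follows strings of D to the rightmost foot. This gives a walk x₁, …, x_n in D from a string with the leftmost foot to a string with the rightmost foot.

Each x_i can be joined to infinity through O. By the Jordan curve theorem, a robber who stays in D cannot move his foot from one side of the foot of x_i to the other without using a string that meets x_i.

One free cop goes to x₁. Unless the robber can then be captured, his foot is to the right of that of x₁. In general, suppose that one free cop is on x_i and the robber's foot is to the right of that of x_i. Then i < n. This cop stays, keeping the robber on the right, while the other walks to x_{i+1}.

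Now the robber can be captured, or he is inside the cage {x_i, x_{i+1}}, or his foot is to the right of that of x_{i+1}. In the last case we repeat with i + 1. The walk is finite, so this also ends in a capture or a new cage.

Thus c(FILAMENT) ≤ 2 and c(OUTER) ≤ 4. This completes the proof of Theorem B, and hence of Theorem A. ∎
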